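\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Stokes posets and staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Chapoton's theorem that the oriented flip
  graph of the quadrangulations compatible with a fixed one is the
  Hasse diagram of a bounded poset. Along every edge of the fixed
  quadrangulation, a compatible quadrangulation is read as a
  staircase, and flips can only lower these staircases. We then deduce
  an elementary proof of the lattice property, which is due to Garver
  and McConville.
\end{abstract}

{\bf keywords:} Stokes poset, quadrangulation, flip, lattice path

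\section*{Introduction}

Baryshnikov \cite{bary} defined what it means for a quadrangulation of
a polygon to be compatible with a given quadrangulation $Q$. Chapoton
\cite{chap} oriented the flips between the compatible
quadrangulations, and proved that the resulting graph $\Gamma_Q$ is
the Hasse diagram of a poset with a greatest and a least element
\cite[Theorem 1.7, Propositions 1.9 and 1.10]{chap}. These are the
Stokes posets, and the Tamari lattices are among them. His proof is an
induction on $Q$. It removes a leaf square, describes the fibres of a
collapsing map, and reorders sequences of flips with the help of an
inspection of octagons.

The theorem has since been absorbed into larger theories. Garver and
McConville \cite{gm} showed that $\Gamma_Q$ is a congruence-uniform
lattice, and did so for all dissections of a polygon, by presenting it
as a quotient of a lattice of biclosed sets. Palu, Pilaud and
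Plamondon \cite{ppp} extended this to gentle algebras, where the Hasse
property also follows from the $\tau$-tilting theory of Adachi, Iyama
and Reiten \cite{air}, once the dictionary with modules is in
place. Von Bell and Ceballos \cite{vbc} developed a parallel theory
for flow polytopes.

The proof given here rests on one picture. The edges of a compatible
quadrangulation that cross a given edge of $Q$ form a path with north
and east steps. A flip either leaves this path unchanged or pushes one
of its peaks down. An edge that has been flipped is therefore left
above one of the paths, and can never come back. The Hasse property
follows at once, and the extreme elements are those whose paths are
highest and lowest. There is no induction on $Q$, no auxiliary
lattice and no algebra.

In \autoref{sec_posets}, Chapoton's theorem is proved in this way from
the definitions, including the existence and uniqueness of flips.

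\autoref{sec_properties} is a supplement, not needed for that
theorem. It shows that the order relation is compatibility itself, and
that $\Gamma_Q$ is a lattice. Congruence-uniformity and general
dissections are not considered.

\medskip

No earlier result is used in the proofs, but several ideas are
borrowed. The long edges and the statement of
Proposition~\ref{prop_flip} come from \cite{chap}. Lemma~\ref{lem_zigzag}
is the description of compatible edges by accordions, found in
Manneville and Pilaud \cite{mp}. The link between the Hasse property
and paths that never return to a face is made explicit by Hersh
\cite{hersh}; see also \cite{bm}. Coding a triangulated strip by a
lattice path is classical, and the picture of an object swept in one
direction by flips is familiar from the higher Stasheff--Tamari orders
\cite{er}. The closest recent work is that of Berggren and
Chenevi\`ere \cite{bc}, who give monotone coordinates, of a different
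kind, for the lattices of \cite{vbc}. Proposition~\ref{prop_order} has
counterparts in \cite{air,vbc}, and the transfer of a crossing to a
neighbouring edge in the proof of Theorem~\ref{thm_lattice} has one in
\cite{bc}. To our knowledge, the staircases have not been used for
Stokes posets before.

\section{Stokes posets}
\label{sec_posets}

Place $4n+4$ points on a circle, alternately blue and red. They are
the vertices of a blue and a red polygon. For a blue vertex $z$, let
$z^+$ and $z^-$ be the red vertices just after and just before $z$ in
clockwise order. Mark the blue vertices alternately white and black,
and give $z^+$ the mark of $z$.

A \textit{quadrangulation} of either polygon is a dissection into $n$
quadrilaterals, called \textit{squares}. Its \textit{edges} are the
$2n+2$ sides of the polygon and $n-1$ inner edges. A polygon tiled by
squares has an even number of vertices, so every edge has one white
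end, its \textit{tail}, and one black end, its \textit{head}. Edges
are oriented from tail to head.

\subsection{Compatibility}

An edge $e$ \textit{crosses $j$ from left to right} if its tail is
strictly on the left of $j$ and its head strictly on the right. This
means that $(e,j)$ is a positive frame, and then $j$ crosses $e$ from
right to left.

Fix a blue quadrangulation $Q$. A red edge is
\textit{$Q$-compatible} if it crosses edges of $Q$ only from left to
right. A red quadrangulation is $Q$-compatible if all its edges are.

A blue edge $j=(w\to b)$ has a red copy $j^+=(w^+\to b^+)$. The vertex
$w^+$ is on the left of $j$, the vertex $b^+$ is on the right, and any
other blue vertex $z$ is on the same side as $z^+$. Hence, for blue
edges $i$ and $j$,
\begin{equation}
  \label{eq_copy}
  i^+ \text{ crosses $j$ from right to left}
  \iff i \text{ crosses $j$ from right to left.}
\end{equation}
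In particular, the red copy of $Q$ is $Q$-compatible. It is also
denoted by $Q$. The red quadrangulation with edges $b^-\to w^-$, for
$w\to b$ in $Q$, is denoted by $\tau(Q)$.

\begin{lemma}
  \label{lem_zigzag}
  Let $X$ be a $Q$-compatible quadrangulation. Along an edge of $Q$,
  any two consecutive crossed edges of $X$ share a vertex. The same
  holds with $Q$ and $X$ exchanged.
\end{lemma}
\begin{proof}
  The two edges are sides of one square, and they are crossed in the
  same direction. But a chord through two opposite sides of a square
  separates the two white vertices, so it crosses these sides in
  opposite directions.
\end{proof}

\subsection{Flips}

Let $X$ be a $Q$-compatible quadrangulation and $e$ an inner edge of
$X$. The two squares along $e$ form a hexagon $H$, whose vertices cut
the circle into six arcs. The sides of $H$ point alternately clockwise
and counterclockwise. By compatibility, an edge of $Q$ can enter $H$
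only through a counterclockwise side, and leave only through a
clockwise side. If it meets $H$, it therefore crosses either two
adjacent sides or two opposite sides. In the first case it
\textit{cuts a corner} of $H$, and in the second it is \textit{long}.

\begin{lemma}
  \label{lem_long}
  Some edge of $Q$ is long in $H$, and all long edges enter $H$
  through the same side.
\end{lemma}
\begin{proof}
  Follow $e$ from its tail $s$ to its head $t$. Each edge of $Q$ met
  on the way is long, or cuts the corner $s$, or cuts the corner
  $t$. The first one is a side of the blue polygon and cuts $s$;
  likewise the last one cuts $t$. An edge cutting $s$ has its ends in
  the two arcs next to $s$, and an edge cutting $t$ in the two arcs
  next to $t$. These four arcs are distinct, so by
  Lemma~\ref{lem_zigzag} two such edges cannot be consecutive. Hence
  some edge is long.

  Long edges with different entry sides would pass through different
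  pairs of opposite sides, and would cross each other.
\end{proof}

Let the long edges enter through $p\to q$ and leave through
$p'\to q'$. The vertices of $H$ are then $p,u,p',q',v,q$ in clockwise
order, where $p,u,p'$ are on the left of the long edges and $q',v,q$
on the right. See \autoref{fig_flip}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,
    wh/.style={circle,draw,fill=white,inner sep=1.6pt},
    bl/.style={circle,draw,fill=black,inner sep=1.6pt}]
    \node[wh,label=below left:$p$] (p) at (240:1.6) {};
    \node[bl,label=left:$u$] (u) at (180:1.6) {};
    \node[wh,label=above left:$p'$] (pp) at (120:1.6) {};
    \node[bl,label=above right:$q'$] (qq) at (60:1.6) {};
    \node[wh,label=right:$v$] (v) at (0:1.6) {};
    \node[bl,label=below right:$q$] (q) at (300:1.6) {};
    \foreach \s/\t in {p/u,pp/u,pp/qq,v/qq,v/q,p/q}
      \draw[red,->] (\s) -- (\t);
    \draw[red,very thick,->] (p) -- (qq);
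    \draw[red,very thick,dotted,->] (pp) -- (q);
    \draw[blue,dashed,thick,->] (0.25,-2) -- (0.25,2) node[above] {$j$};
    \begin{scope}[shift={(4,-1.8)},scale=0.6]
      \draw[gray] (0,0) rectangle (9,6);
      \fill[gray!20] (2,2) rectangle (6,4);
      \draw[red,very thick] (0,0) -- (2,0) -- (2,4) -- (8,4) -- (8,6) -- (9,6);
      \draw[red,very thick,dotted] (2,2) -- (6,2) -- (6,4);
      \foreach \a/\c in {2/2,2/4,6/2,6/4} \fill (\a,\c) circle (3pt);
      \node[left] at (2,2) {\small $(p,q)$};
      \node[above] at (2,4) {\small $(p,q')$};
      \node[below] at (6,2) {\small $(p',q)$};
      \node[above] at (6,4) {\small $(p',q')$};
    \end{scope}
  \end{tikzpicture}
  \caption{A flip from the solid diagonal to the dotted one, and its
    effect on the staircase of a long edge $j$}
  \label{fig_flip}
\end{figure}

\begin{proposition}
  \label{prop_flip}
  Of the three diagonals that cut $H$ into two squares, exactly two
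  are $Q$-compatible, namely $p\to q'$ and $p'\to q$.
\end{proposition}
\begin{proof}
  An edge of $Q$ cutting a corner $z$ crosses only the diagonal at
  $z$. It does so in the allowed direction, as it does for the two
  sides at $z$. A long edge is crossed from left to right by $p\to q'$
  and $p'\to q$, and from right to left by $v\to u$.
\end{proof}

So there is exactly one way to replace $e$ by another edge and obtain
a $Q$-compatible quadrangulation. This is the \textit{flip} of
$e$. Call $e$ a \textit{peak} of $X$ if it is $p\to q'$, which shares
its tail with the entry side, and a \textit{valley} if it is
$p'\to q$, which shares its head with the entry side. These are the
cases \textbf{(id)} and \textbf{(op)} of \cite{chap}.

The \textit{flip graph} $\Gamma_Q$ has the $Q$-compatible
quadrangulations as vertices, and an arrow $X\longrightarrow Y$
whenever $Y$ is obtained by flipping a peak of $X$. Its underlying
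graph is regular of degree $n-1$.

\subsection{Staircases}

Let $j=(w\to b)$ be an edge of $Q$. Going from $w$ to $b$, number the
red vertices on the left of $j$ by $1,\dots,k$ and those on the right
by $1,\dots,\ell$. A red edge crossing $j$ from left to right is then
a point $(\text{tail},\text{head})$ of the rectangle
$[1,k]\times[1,\ell]$.

Let $X$ be $Q$-compatible, and list the edges of $X$ crossed by $j$,
from $w$ to $b$. The list starts at $(1,1)$ and ends at
$(k,\ell)$. Both coordinates increase weakly, because the edges of $X$
do not cross, and only one of them changes at each step, by
Lemma~\ref{lem_zigzag}. Joining consecutive points gives a path with
north and east steps, the \textit{staircase} $P_j(X)$. Let $D_j(X)$ be
the set of points of the rectangle lying on this path or to the
south-east of it.

The staircase turns at an edge $e$ exactly when the edges just before
and just after $e$ have no common vertex, that is, when $j$ is long in
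the hexagon of $e$. A turn from north to east is then a peak of $X$,
and a turn from east to north is a valley.

\begin{lemma}
  \label{lem_lower}
  Let $X\longrightarrow Y$ be the flip of a peak $e$, with hexagon
  $H$. Then $D_j(Y)\subseteq D_j(X)$ for every edge $j$ of $Q$. If $j$
  is long in $H$, then $e\notin D_j(Y)$.
\end{lemma}
\begin{proof}
  The staircase can change only if $j$ meets $H$, and only between the
  two sides of $H$ crossed by $j$. If $j$ cuts a corner $z$, all the
  edges that it crosses in $H$ contain $z$, so this part of the
  staircase is the same straight segment for $X$ and for $Y$. If $j$
  is long, this part goes from $(p,q)$ to $(p',q')$ along two sides of
  a rectangle. It passes through the north-west corner $e=(p,q')$ for
  $X$, and through the south-east corner $(p',q)$ for $Y$.
\end{proof}

\subsection{Flip graphs}

\begin{proposition}
  \label{prop_noreturn}
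  Along a directed path in $\Gamma_Q$, an edge that has been removed
  never reappears.
\end{proposition}
\begin{proof}
  Let $X\longrightarrow Y$ remove $e$, and let $j$ be long in the
  hexagon of $e$. If $e$ belonged to a later quadrangulation $Z$, then
  $e\in P_j(Z)\subseteq D_j(Z)\subseteq D_j(Y)$, contrary to
  Lemma~\ref{lem_lower}.
\end{proof}

\begin{theorem}
  \label{thm_main}
  The graph $\Gamma_Q$ is the Hasse diagram of a partial order, which
  decreases along the arrows. Its greatest element is $Q$ and its
  least element is $\tau(Q)$. In particular, $\Gamma_Q$ is connected.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop_noreturn}, there is no directed cycle. Let
  $X\longrightarrow Y$ be the flip of $e$, and consider any directed
  path from $X$ to $Y$. By the same proposition, its first step cannot
  remove an edge of $Y$. So this step is the flip of $e$ and reaches
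  $Y$, where the path must stop. Thus $\Gamma_Q$ is a Hasse diagram.

  A maximal element $X$ has no valley. For every edge $j=(w\to b)$ of
  $Q$, the staircase $P_j(X)$ therefore goes north to $(1,\ell)$ and
  then east. This point is a turn or an end of the staircase, so it is
  an edge of $X$, namely $w^+\to b^+$. Hence $X=Q$. In the same way, a
  minimal element has no peak, so it contains the edge
  $(k,1)=(b^-\to w^-)$ for every $j$, and is $\tau(Q)$. The poset is
  finite and nonempty, so every element lies between these two.
\end{proof}

\section{Properties of Stokes posets}
\label{sec_properties}

A red quadrangulation $X$ can take the place of $Q$, through the blue
quadrangulation of which it is the copy. One can thus speak of
$X$-compatibility, of the graph $\Gamma_X$, and of peaks and valleys
\textit{for $X$}. By \eqref{eq_copy}, $Y$ is $X$-compatible if and
only if no edge of $Y$ crosses an edge of $X$ from right to left.

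As \autoref{fig_flip} shows, flipping a peak turns the diagonal of the
hexagon one step counterclockwise, and flipping a valley turns it one
step clockwise. This does not depend on the reference quadrangulation.

\subsection{The order relation}

\begin{lemma}
  \label{lem_change}
  Let $X$ be $Q$-compatible, and let $Z$ be both $Q$-compatible and
  $X$-compatible. Every peak of $Z$ for $Q$ is a peak for
  $X$. Equivalently, every valley of $Z$ for $X$ is a valley for $Q$.
\end{lemma}
\begin{proof}
  Let $e=(p\to q')$ be a peak for $Q$, with long edge $j$ as in
  \autoref{fig_flip}. Suppose that it is a valley for $X$, with long
  edge $i$. Then $i$ enters the hexagon through the counterclockwise
  side containing $q'$, which is $v\to q'$, and leaves through the
  opposite side $p\to u$. So $i$ crosses $j$ from right to left. By
  \eqref{eq_copy}, so does the edge $i^+$ of $X$, a contradiction.
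\end{proof}

\begin{proposition}
  \label{prop_order}
  Let $X$ and $Y$ be $Q$-compatible. Then $Y\leq X$ in $\Gamma_Q$ if
  and only if $Y$ is $X$-compatible.
\end{proposition}
\begin{proof}
  Suppose that there is a directed path from $X$ to $Y$ in
  $\Gamma_Q$. It starts in $\Gamma_X$, and by Lemma~\ref{lem_change}
  each step in turn is an arrow of $\Gamma_X$. So $Y$ is
  $X$-compatible.

  Conversely, if $Y$ is $X$-compatible, Theorem~\ref{thm_main} gives a
  directed path from $X$ to $Y$ in $\Gamma_X$. Follow it backwards
  from $Y$. By Lemma~\ref{lem_change}, each step in turn is an arrow
  of $\Gamma_Q$.
\end{proof}

\subsection{Lattice property}

\begin{theorem}[Garver and McConville \cite{gm}]
  \label{thm_lattice}
  The poset $\Gamma_Q$ is a lattice.
\end{theorem}
\begin{proof}
  The poset is finite and bounded, so it is enough to show that any
  two elements $X$ and $Y$ have a meet. By
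  Proposition~\ref{prop_order}, their common lower bounds are the
  quadrangulations compatible with $Q$, $X$ and $Y$. Let $Z$ be a
  maximal one. Every inner edge of $Z$ is a peak for $X$ or for
  $Y$. Otherwise it would be a valley for $X$ and $Y$, hence for $Q$
  by Lemma~\ref{lem_change}, and flipping it would give a larger
  common lower bound.

  Let $W$ be any common lower bound, and suppose that $W\not\leq
  Z$. By Proposition~\ref{prop_order}, some edge $f$ of $W$ crosses an
  edge of $Z$ from right to left. Call an edge of $Z$ \textit{bad} if
  it is crossed in this way by $f$, that is, if its tail is strictly
  on the left of $f$ and its head strictly on the right.

  A bad edge is inner, so it is a peak $p\to q'$ for $X$ or for $Y$,
  with a long edge $j$ as in \autoref{fig_flip}. We claim that
  $p\to q$ or $p'\to q'$ is bad too. If not, $q$ is weakly on the left
  of $f$ and $p'$ weakly on the right. The arc between $q$ and $p$,
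  where $j$ starts, is then on the left of $f$, and the arc between
  $p'$ and $q'$, where $j$ ends, is on the right. So $f$ crosses $j$
  from right to left. This is impossible, since $W$ is compatible with
  $X$ and $Y$.

  Each of $p\to q$ and $p'\to q'$ comes just before $p\to q'$ in
  clockwise order around their common square. Let every bad edge
  point to a bad edge that precedes it in this sense. The edges of $Z$
  crossed by $f$ are linearly ordered along $f$, and each bad edge
  points to one of its neighbours in this order. Some two bad edges
  must therefore point to each other. But two sides of a square cannot
  each come just before the other. Hence $W\leq Z$, and $Z$ is the
  meet of $X$ and $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{air} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory,
  \textit{Compos. Math.} 150 (2014), 415--452.

\bibitem{bm} E. Barnard and T. McConville, Lattices from graph
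  associahedra and subalgebras of the Malvenuto--Reutenauer algebra,
  arXiv:1808.05670.

\bibitem{bary} Y. Baryshnikov, On Stokes sets, in \textit{New
    developments in singularity theory}, Kluwer, 2001, 65--86.

\bibitem{vbc} M. von Bell and C. Ceballos, Framing lattices and flow
  polytopes, arXiv:2512.20575.

\bibitem{bc} J. Berggren and C. Chenevi\`ere, Extended abstract:
  Canonical join complex and cubical coordinates for all framing
  lattices, arXiv:2605.15319.

\bibitem{chap} F. Chapoton, Stokes posets and serpent nests,
  \textit{Discrete Math. Theor. Comput. Sci.} 18(3) (2016),
  \#18. Statements are numbered as in arXiv:1505.05990.

\bibitem{er} P. Edelman and V. Reiner, The higher Stasheff--Tamari
  posets, \textit{Mathematika} 43 (1996), 127--154.

\bibitem{gm} A. Garver and T. McConville, Oriented flip graphs and
  noncrossing tree partitions, arXiv:1604.06009.

\bibitem{hersh} P. Hersh, Posets arising as 1-skeleta of simple
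  polytopes, the nonrevisiting path conjecture, and poset topology,
  arXiv:1802.04342.

\bibitem{mp} T. Manneville and V. Pilaud, Geometric realizations of the
  accordion complex of a dissection, arXiv:1703.09953.

\bibitem{ppp} Y. Palu, V. Pilaud and P.-G. Plamondon, Non-kissing
  complexes and tau-tilting for gentle algebras, arXiv:1707.07574.

\end{thebibliography}

\end{document}
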